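\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{\bf Asymptotic stability of the superposition of a rarefaction wave and a sonic sheath for the Euler--Poisson system on a half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Poisson system for ions in front of an absorbing wall when the far field violates the Bohm criterion, for instance when the plasma is at rest. We prove that the superposition of a rarefaction wave and a sonic stationary sheath is asymptotically stable. Thus the flow reaches the Bohm criterion by itself, and with equality. The rarefaction wave has arbitrary strength. So does the sheath, provided the ions are not hotter than the electrons. The initial data are small weighted perturbations of a smooth profile whose two corners are Painlev\'e transcendents. The system has no viscosity. The proof uses a time and space weighted energy method and a chain of monotonicity formulas for the linearization at the sheath.
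\end{abstract}

\tableofcontents

\section{Introduction}

The motion of isothermal ions among Boltzmann electrons is governed by the hyperbolic-elliptic coupled system
\begin{equation}\label{EP}
\begin{cases}
\rho_t+u\rho_x+u_x=0,\\
u_t+uu_x+K\rho_x+\phi_x=0,\\
\phi_{xx}=e^\phi-e^\rho .
\end{cases}
\end{equation}
Here $n=e^\rho$ and $u$ are the density and velocity of the ions, $\phi$ is the electric potential, and $K>0$ is the ratio of the ion and electron temperatures. We pose \eqref{EP} on $I=(-\infty,\ell)$, with a wall at $x=\ell$, and prescribe
\begin{equation}\label{data}
(\rho,u)|_{t=t_0}=(\rho_0,u_0),\qquad \phi(\ell,t)=\phi_b,\qquad
\lim_{x\to-\infty}(\rho,u,\phi)=(\rho_-,u_-,\rho_-).
\end{equation}
Our solutions satisfy $u(\ell,t)>\sqrt K$. Both characteristics then leave through the wall, so this is an outflow problem and $(\rho,u)$ needs no boundary condition. In terms of the ion acoustic speed $c=\sqrt{K+1}$ there are three cases:
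\[
(a)\ \ u_->c;\qquad\qquad (b)\ \ u_-=c;\qquad\qquad (c)\ \ u_-<c .
\]

The condition $u_-\ge c$ is the Bohm criterion for the formation of a sheath, see \cite{Ri}. Suzuki \cite{Su} classified the monotone stationary solutions and proved a first stability theorem. Nishibata, Ohnawa and Suzuki \cite{NOS} proved the stability of weak sheaths in cases $(a)$ and $(b)$. These results were extended to a charging wall by Ohnawa \cite{Oh}, to a curved wall by Suzuki and Takayama \cite{ST}, and to the full Euler--Poisson system by Duan, Yin and Zhu \cite{DYZ}. We refer to \cite{STZ} for the kinetic model and to \cite{GHR} for the quasi-neutral limit.

Case $(c)$ is the situation of a wall placed in a plasma at rest. When $K<u_-^2<K+1$ there is no nontrivial stationary solution at all \cite{Su}. The physical picture \cite{AA,CS} is that a rarefaction wave runs into the plasma and accelerates the ions exactly to the speed $c$, and that a sonic sheath forms behind it. For viscous conservation laws, the corresponding superposition was proved to be stable by Liu, Matsumura and Nishihara \cite{LMN}. For plasmas, Duan and Liu \cite{DL} proved the stability of rarefaction waves in the presence of viscosity, and Wang and Yu \cite{WY} recently studied smooth inviscid expansion waves for small Debye length. To our knowledge, neither the global existence of smooth solutions near this superposition nor its stability has been proved for \eqref{EP}. We prove both.

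Our starting point is the work of Zhang and Zhu \cite{ZZ} on the outflow problem for a radiating gas. They add the energy multipliers of two consecutive orders so that the elliptic equation turns the coupling terms into a divergence. They then use the outflow sign at the boundary, together with weights in space and time as in \cite{KM}. Lemma \ref{basic} is the form that this idea takes for \eqref{EP}; near a constant state a combination of this kind was used earlier in \cite{NOS}. Three further difficulties have to be resolved.

\begin{itemize}
\item[(1)] Dispersion cannot be neglected within distance $t^{1/3}$ of the two edges of the fan. We describe the edges by self-similar solutions of the Korteweg--de Vries (KdV) equation. The front edge is the Miura transform of the Hastings--McLeod function \cite{HM}. At the rear edge we construct a Painlev\'e transcendent whose double pole matches the tail of the sheath. A KdV description of the sheath edge was proposed by Liu and Slemrod \cite{LS}.

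\item[(2)] In their own scale these profiles are not small, and the weights give nothing for free there. We close the estimates at the edges by Kato's weighted identity for KdV \cite{Ka} and a ground state substitution, with weights built from the profiles.

\item[(3)] The energy method does not control the core of a strong sheath. We exclude neutral modes of the sonic sheath by a chain of monotone quadratic forms, and unstable modes by a homotopy in the position of the wall.
\end{itemize}

In Section \ref{sec2} we construct the profile and state the main theorem. Section \ref{sec3} treats the linearization at the sonic sheath. In Section \ref{sec4} we derive the \emph{a priori} estimates and the large-time behavior.

\section{Preliminaries and Main Theorem}\label{sec2}
\subsection{Preliminaries}

Let $\delta=c-u_->0$. The system is invariant under $(\rho,u,\phi)\mapsto(\rho+2\log\mu,u,\phi+2\log\mu)(\mu x,\mu t)$, so we may assume $\rho_-=\delta/c$. In the variables
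\[
w=\tfrac12(u-c-c\rho),\qquad z=u-c+c\rho,\qquad Q=\phi-\rho,
\]
the system \eqref{EP} reads
\begin{equation}\label{wz}
\begin{gathered}
w_t+(w+\tfrac z2)w_x+\tfrac12Q_x=0,\qquad z_t+(2c+w+\tfrac z2)z_x+Q_x=0,\\
(\rho+Q)_{xx}=e^\rho(e^Q-1).
\end{gathered}
\end{equation}
The quasi-neutral rarefaction wave is $z=Q=0$, $w=w^R:=\max\{x/t,-\delta\}$. It joins the far field to the sonic state $(\rho,u,\phi)=(0,c,0)$. The sheath issuing from this state is well known, cf. \cite{Su}.

\begin{prop}\label{sheath}
There is a smooth stationary solution $(\rho^s,u^s,\phi^s)$ of \eqref{EP} on $\mathbb R$ with $e^{\rho^s}u^s=c$ and $u^s_x>0$, such that $\phi^s$ decreases from $0$ to $-\infty$. Moreover $w^s,z^s>0$. Near $-\infty$ the solution is an analytic function of $x^{-2}$, and
\[
w^s=\frac{6}{cx^2}+O(x^{-4}),\qquad z^s,\,Q^s=O(x^{-4}).
\]
\end{prop}
\begin{proof}
For $u>c$ put $\rho=\log(c/u)$ and $\phi=(c^2-u^2)/2-K\rho$. Then $\phi$ decreases in $u$, $w,z>0$, $Q<0$, and $Q=-(u-c)^2+O((u-c)^3)$. The Poisson equation reduces to $\phi_x=-E$, where $E^2=2\int_\phi^0(e^\rho-e^\phi)\dd\phi$. The function $E$ is positive and is $O(|\phi|^{1/2})$. Near $u=c$ it equals $(u-c)^{3/2}$ times a positive analytic function. Hence the solution is global, and after a translation $x^{-2}$ is an analytic function of $u-c$ with a simple zero. The constant $6/c$ follows from $u_{xx}=c(u-c)^2+O(x^{-6})$.
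\end{proof}

Given $\phi_b<0$, we translate the domain so that $\phi^s(\ell)=\phi_b$.

Put $\nu(w)=e^{w/c}/(2c)$, $\omega_0=0$, $\omega_1=-\delta$, and for $i=0,1$
\[
\nu_i=\nu(\omega_i),\qquad l_i=(\nu_it)^{1/3},\qquad \xi_i=(x-\omega_it)/l_i .
\]
For long waves $Q\approx-2\nu(w)w_{xx}$, which leads to the equation $w_t+ww_x=\nu_iw_{xxx}$ near $w=\omega_i$. The function $x/t+(l_i/t)h(\xi_i)$ solves this equation if and only if
\begin{equation}\label{ode}
h'''=(h+\tfrac23\xi)h'+\tfrac13h .
\end{equation}

We use the Hastings--McLeod function in the following scaling \cite{HM,FIKN}. The equation $P''=2P^3-\xi P/3$ has a solution on $\mathbb R$ with $P>0$ and $P'>0$ such that
\[
P=3^{-1/3}\mathrm{Ai}(-3^{-1/3}\xi)(1+o(1))\quad(\xi\to-\infty),\qquad
P=\sqrt{\xi/6}\,(1+O(\xi^{-3}))\quad(\xi\to+\infty),
\]
and these expansions can be differentiated. We also use that every solution of the second Painlev\'e equation is meromorphic in $\mathbb C$ \cite{FIKN}.

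\begin{lem}\label{prof}
{\rm(i)} The function $h_1=6(P^2+P')-\xi$ solves \eqref{ode} and satisfies $h_1'=2Ph_1-1$ and $h_1>\max\{0,-\xi\}$. As $\xi\to+\infty$, $\xi^{1/2}h_1$ has a positive limit and $h_1^{(j)}=O(\xi^{-1/2-j})$. As $\xi\to-\infty$, $h_1+\xi$ and its derivatives decay faster than any exponential.

{\rm(ii)} There is a solution $h_0$ of \eqref{ode} on $(-\infty,0)$ with $h_0>0$ and $h_0'>0$ such that $h_0-12\xi^{-2}$ is analytic at $0$ and vanishes there. As $\xi\to-\infty$, $h_0^{(j)}=O(|\xi|^{-1/2-j})$, and $|\xi|^{1/2}h_0$ and $|\xi|^{3/2}h_0'$ have positive limits.
\end{lem}
\begin{proof}
(i) Differentiation gives $h_1'=2Ph_1-1$, and two more differentiations give \eqref{ode}. The expansions follow from those of $P$, and $h_1+\xi>0$ is clear. If $h_1\le0$ at some point, then $h_1'\le-1$ from there on, which contradicts $h_1(+\infty)=0$.

(ii) For $\beta\ge0$ consider $6Z''=\beta Z^3+\xi Z+Z^{-3}$. At $-\infty$ it has a formal solution $|\xi|^{-1/4}(1+\sum_{j\ge1}b_j(\beta)|\xi|^{-3j/2})$. The linearization at a partial sum is $f''+(\frac23|\xi|+O(|\xi|^{-1/2}))f=0$, whose solutions are $O(|\xi|^{-1/4})$ by the Liouville--Green approximation. For a long enough partial sum, the Volterra equation from $-\infty$ for the remainder is therefore a contraction in the class $O(|\xi|^{-N})$, for each large $N$. By uniqueness, the resulting solution does not depend on $N$. It depends continuously on $\beta$, and by the equation its expansion can be differentiated.

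The function $H=Z^2$ satisfies
\[
HH''-\tfrac12H'^2=\tfrac13(\beta H^3+\xi H^2+1),\qquad H'''=(\beta H+\tfrac23\xi)H'+\tfrac13H .
\]
The first relation shows that $H$ cannot reach zero. Let $(-\infty,\xi_*(\beta))$ be the maximal interval of existence. The second equation is linear for $\beta=0$, so $\xi_*(0)=\infty$. Hence $\{\beta>0:\xi_*>0\}$ is open and nonempty.

For $\beta>0$ the function $h=\beta H$ solves \eqref{ode}, and
\[
\Big(\tfrac12h''^2-\tfrac12(h+\tfrac23\xi)h'^2-\tfrac13hh'\Big)'=-\tfrac12h'^2(h'+\tfrac43).
\]
The bracket vanishes at $-\infty$, where $h'>0$. It would thus be negative at a first zero of $h'$, which is impossible. So $h'>0$.

Now $Y=\sqrt h$ is increasing and $6Y''=Y^3+\xi Y+\beta^2Y^{-3}$. If $Y^2\ge2|\xi|$ at some point, then $Y''\ge Y^3/12$ afterwards, and $Y$ blows up within a distance $C/Y$ of that point. Hence $\{\xi_*<0\}$ is open. For $\beta\ge8$ we have $6Y''\ge\beta$ on $[-2,0]$, so either $\xi_*\le-1$ or $Y(-1)\ge\beta/12$. Hence $\xi_*<0$ for large $\beta$. By connectedness $\xi_*(\beta)=0$ for some $\beta>0$, and we let $h_0$ be this solution.

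Finally let $k^2=-2\be^{}ta^2/3$ and $p=(h_0'+k)/(2h_0)$. The first integral gives $h_0=6(p^2+p')-\xi$, and then $p''=2p^3-\xi p/3+(1-k)/6$. This is the second Painlev\'e equation, so $h_0$ is meromorphic. Inserting its Laurent series in \eqref{ode} gives $h_0=12\xi^{-2}+O(\xi)$.
\end{proof}

We now assemble the profile. Take smooth cut-off functions with values in $[0,1]$ as follows. The function $\chi=\chi(x/t)$ equals $1$ for $x/t\ge-\delta/3$ and $0$ for $x/t\le-2\delta/3$. The function $\psi(x)$ equals $1$ near $-\infty$ and $0$ for $x\ge\min\{\ell,0\}-1$. With $g_i=(l_i/t)h_i(\xi_i)$, put
\begin{equation}\label{app}
\begin{gathered}
g=\psi\Big\{\frac xt+\chi\Big(g_0-\frac{12\nu_0}{x^2}\Big)+(1-\chi)g_1\Big\},\qquad
Q_1=-2\nu(g)g_{xx},\qquad z_1=-\frac{Q_1}{2c},\\
(\bar w,\bar z,\bar Q)=\chi\,(w^s,z^s,Q^s)+(g,z_1,Q_1).
\end{gathered}
\end{equation}
Let $(\bar\rho,\bar u,\bar\phi)$ be the corresponding functions, and let $\cR_1,\cR_2,\cR_3$ be the errors that they leave in \eqref{EP}. Note that $\bar\phi(\ell,t)=\phi_b$. We introduce
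\[
\sigma=1+\ell-x,\quad L=(\sigma^{-3}+t^{-1})^{-1/3},\quad
d=\min\{\sigma,\ t^{1/3}+(x+\delta t)_+\},\quad \varpi=1+e^{-\xi_1}.
\]
Thus $L\sim\min\{\sigma,t^{1/3}\}$ is the local dispersive length, and $L\le d$. Inside the fan, $d$ measures the distance to the edges. We set $\cR=\sum_{i=1}^3\sum_{j=0}^4L^j|\pa_x^j\cR_i|$.

\begin{lem}\label{applem}
For large $t$ we have
\begin{gather}
\bar w\ge w^R,\qquad \bar z\ge-C/t,\qquad |g-w^R|\lesssim t^{-2/3},\label{a1}\\
t\bar w_x=1+O(L/d)\quad\text{where }d\ge t^{1/3},\label{a2}\\
|\pa_x(\bar\rho,\bar u,\bar\phi)|\lesssim L^{-3},\quad
|\pa_x^{j+2}(\bar\rho,\bar u,\bar\phi)|\lesssim L^{-j-2}d^{-2},\quad
|\pa_x^j(\bar z,\bar Q)|\lesssim L^{-4-j}\quad(j\ge0),\label{a3}\\
\cR\lesssim t^{-1},\qquad \int_I\varpi L^6\cR^2\dd x\lesssim t^{-5/3}.\label{a4}
\end{gather}
\end{lem}
\begin{proof}
Write $f=O_*(m)$ if $|\pa_x^jf|\lesssim md^{-j}$ for all $j$. By Lemma \ref{prof}, $tg_x-1=O_*(L/d)$, so $Q_1,z_1=O_*(t^{-1}d^{-1})$. On the support of $\chi$ we have $d\sim\sigma$, $w^s=O_*(d^{-2})$ and $z^s,Q^s=O_*(d^{-4})$. Together with Lemma \ref{prof}, this gives \eqref{a1}--\eqref{a3}. For $\bar w\ge w^R$, note that $g_0\gtrsim x^{-2}$ dominates $w^s-12\nu_0x^{-2}$ for large $|x|$, while $\bar w\to w^s>0$ on bounded sets.

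We claim that $\cR_i=O_*(t^{-1}L^{-2}d^{-1})$. On the bounded set where $\psi\ne1$ this is clear. Where $\chi=\psi=1$ we have $g=O_*(d/t)$ and
\[
g_t+gg_x+(12\nu_0x^{-2}g)_x=\nu_0g_{xxx}.
\]
In particular $g_t+gg_x=O_*(t^{-1}d^{-2})$ there. The errors in the three equations \eqref{wz} are
\begin{gather*}
\big((w^s-12\nu_0x^{-2})g\big)_x+\tfrac12(z^sg_x+z_1\bar w_x)-\big((\nu(g)-\nu_0)g_{xx}\big)_x,\\
\big(\pa_t+(\bar w+\tfrac12\bar z)\pa_x\big)z_1+(g+\tfrac12z_1)z^s_x,\\
\big(\tfrac1{2c}z_1+Q_1\big)_{xx}+(e^{\rho^s}-e^{\bar\rho})(e^{Q^s}-1)
+\big\{e^{-g/c}Q_1-e^{\bar\rho+Q^s}(e^{Q_1}-1)\big\}.
\end{gather*}
Each of them is $O_*(t^{-1}d^{-3}+t^{-2}d^{-1})$.

Where $\chi=0$ the same formulas hold without the sheath terms, with $\nu_1$ in place of $\nu_0$ and with $g+\delta=O_*(d/t)$. For $\xi_1\le0$ the bounds then carry an extra factor $e^{\xi_1}$.

In the remaining region $d\sim t$, $g_i=O_*(t^{-1})$, and $\pa_tg_i+(xg_i/t)_x=O_*(t^{-3})$. Since $(\pa_t+\frac xt\pa_x)\chi=0$, all errors are $O_*(t^{-3})$ there. This proves the claim. Now \eqref{a4} follows from $\int_{-\delta t}^\ell(L/d)^2\dd x\lesssim t^{1/3}$.
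\end{proof}

Finally we recall a consequence of the maximum principle. If $f$ has polynomial growth and $-f''+bf=F$ on $I$ with $b\ge b_0^2>0$, then
\begin{equation}\label{ell}
|f(x)|\le|f(\ell)|e^{-b_0(\ell-x)}+\frac1{2b_0}\int_Ie^{-b_0|x-x'|}|F(x')|\dd x'.
\end{equation}
Let $\cG$ be the inverse of $-\pa_x^2+e^{\phi^s}$ on $I$ with the Dirichlet condition. Let $H^k_\alpha$ be the Sobolev space on $I$ with measure $\sigma^\alpha\dd x$. By \eqref{ell}, $\cG$ is bounded from $H^0_\alpha$ to $H^2_\alpha$ for every $\alpha$.

\subsection{Main Theorem}

The initial time $t_0$ only fixes the width of the initial profile. For $U^0=(\rho_0,u_0)-(\bar\rho,\bar u)(\cdot,t_0)$ put
\[
M_0^2=\int_I\varpi\Big(\sum_{k=0}^3L^{3+2k}|\pa_x^kU^0|^2+L^9|\pa_x^4U^0|^2\Big)\dd x\,\Big|_{t=t_0}.
\]

\begin{thm}\label{main}
Let $u_-<c$, $\rho_-=1-u_-/c$ and $\phi_b<0$. Assume either that $0<K\le1$, or that $K>1$ and $|\phi_b|$ is below a positive constant depending only on $K$. Then there are positive constants $T_0,\varepsilon_0,\eta,C$ such that the following holds for $t_0\ge T_0$ and $M_0\le\varepsilon_0$.

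The problem \eqref{EP}--\eqref{data} has a unique global solution with $(\rho-\bar\rho,u-\bar u,\phi-\bar\phi)\in C([t_0,\infty);H^4(I))$. It satisfies
\begin{equation}\label{conv}
\sup_{x\in I}\Big|(\rho,u,\phi)(x,t)-(\rho^s,u^s,\phi^s)(x)-\Big(-\frac1c,1,-\frac1c\Big)w^R(x,t)\Big|\le C\Big(\frac{t_0}t\Big)^\eta,
\end{equation}
and
\begin{equation}\label{grad}
|\pa_x^k(\rho-\bar\rho,u-\bar u)|\le C(M_0+t_0^{-1/3})\Big(\frac{t_0}t\Big)^\eta L^{-2-k},\qquad k=1,2.
\end{equation}
\end{thm}

Without the normalization of $\rho_-$, the hypothesis on the wall potential is $\rho_--\phi_b>1-u_-/c$. It says that the total potential drop exceeds the drop across the fan. By \eqref{conv}, $u\to c$ in the region $1\ll|x|\ll t$, which is the Bohm criterion with equality. The ion flux into the wall tends to $c\,e^{\rho_-+u_-/c-1}$, independently of $\phi_b$. By \eqref{grad}, the profiles $h_0$ and $h_1$ give the true gradients at the edges of the fan.

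The result is one-dimensional and perturbative, and $\eta$ is not explicit. Strong sheaths with $K>1$ are not covered.

\medskip
\noindent\textbf{Notations.} We write $f\lesssim g$ if $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Generic constants $C$ and $c_0$ are positive. They may depend on $K,\delta,\phi_b$ and on parameters fixed earlier, but not on $t$, $t_0$ or the solution. Integrals without limits are over $I$. For a perturbation $(r,v,\vp)$ of $(\rho,u,\phi)$ we write $U=(r,v)$ and
\[
y=\tfrac12(v-cr),\qquad \zeta=v+cr,\qquad q=\vp-r .
\]
These are the perturbations of $w$, $z$ and $Q$.

\section{Linearized Stability of the Sonic Sheath}\label{sec3}

The linearization of \eqref{EP} at the sheath is $U_t=\cL U$, where
\[
\cL U=-\big(u^sr_x+v_x+\rho^s_xv,\ \ u^sv_x+Kr_x+u^s_xv+\vp_x\big),\qquad \vp=\cG(e^{\rho^s}r).
\]
In the variables $v\pm\sqrt Kr$, the operator $\cL$ is a bounded perturbation of two transport operators with positive speeds. It therefore generates a $C_0$-semigroup on $H^1_{1/4}$, with domain $H^2_{1/4}$. Put
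\[
\|U\|_D^2=\int\sigma^{-11/4}|U|^2+\sigma^{-3/4}\big(|U_x|^2+|\zeta|^2+|q|^2\big)\dd x .
\]
The goal of this section is the following estimate.

\begin{prop}\label{lin}
There is $\ell_0=\ell_0(K)$ such that, if $K\le1$ or $\ell\le\ell_0$, every solution $U\in C([t_0,T];H^1_{1/4})$ of $U_t=\cL U+F$ satisfies
\[
\int_{t_0}^T\|U\|_D^2\dd t\lesssim\|U(t_0)\|_{H^2_{13/4}}^2+\int_{t_0}^T\|F\|_{H^1_{13/4}}^2\dd t .
\]
\end{prop}

The smallness condition of Theorem \ref{main} for $K>1$ is $\ell\le\ell_0$.

\subsection{Space Weighted Energy Estimates}

We state the basic identity in a form that also serves the nonlinear problem. Let $(\rho,u)$ satisfy $\eqref{EP}_1$, let $a=e^{-\rho}$, and suppose that
\begin{equation}\label{gen}
r_t+ur_x+v_x=G_1,\qquad v_t+uv_x+Kr_x+\vp_x=G_2,\qquad a\vp_{xx}=q+G_3 .
\end{equation}
Define
\begin{align*}
\mathsf e&=\tfrac12(c^2r^2+v^2)+\tfrac a2(Kr_x^2+v_x^2),\qquad
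\mathcal J=u\mathsf e+K(rv+ar_xv_x)+v\vp,\\
\mathcal P&=\tfrac c2\zeta^2+\zeta q+cq^2+a\big(\tfrac c2(Kr_x^2+v_x^2)+Kr_xv_x+c\vp_x^2\big),\\
\mathcal S&=\tfrac12u_x(c^2r^2+v^2)+Ka_xr_xv_x+c^2rG_1+vG_2+a(Kr_xG_{1x}+v_xG_{2x})-v_xG_3 .
\end{align*}
Since $c^2=K+1$, we have $\mathcal P\sim\zeta^2+q^2+|U_x|^2+\vp_x^2$.

\begin{lem}\label{basic}
For any weight $W(x,t)$, with $p=-W_x$,
\begin{equation}\label{id}
(W\mathsf e)_t+(W\mathcal J-cpa\vp\vp_x)_x+p\mathcal P
=\big(W_t+(u-c)W_x\big)\mathsf e-c(pa)_x\vp\vp_x-cp\vp G_3+W\mathcal S .
\end{equation}
\end{lem}
\begin{proof}
Form $c^2r\times\eqref{gen}_1+v\times\eqref{gen}_2+Kar_x\times\pa_x\eqref{gen}_1+av_x\times\pa_x\eqref{gen}_2$. By $\eqref{gen}_3$, the coupling terms become
\[
rv_x+v\vp_x+av_x\vp_{xx}=(v\vp)_x+v_xG_3 .
\]
Using $a_t+ua_x=au_x$, we obtain $\mathsf e_t+\mathcal J_x=\mathcal S$. Since $v=\zeta-c\vp+cq$, we also have $\mathcal J=(u-c)\mathsf e+\mathcal P-ca\vp_x^2-c\vp q$. Multiply by $W$ and substitute $q=a\vp_{xx}-G_3$ in the last term.
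\end{proof}

\begin{lem}\label{res}
There is $\ell_0=\ell_0(K)<0$ such that, for $\re\lambda\ge0$, $U\in H^2_{1/4}$ and $F=(\lambda-\cL)U$,
\begin{equation}\label{resest}
\re\lambda\,\|U\|_{H^1_{1/4}}^2+\|U\|_D^2\lesssim\int\sigma^{1/4}(|F||U|+|F_x||U_x|)\dd x+\int_{I\cap\{x>\ell_0\}}(|U|^2+|\vp|^2)\dd x .
\end{equation}
The constant is locally uniform in $\ell$.
\end{lem}
\begin{proof}
Apply \eqref{id} with $(\rho,u)=(\rho^s,u^s)$ to the real and imaginary parts of $e^{\lambda t}U$. At $t=0$ we have $(G_1,G_2)=F-v(\rho^s_x,u^s_x)$ and $G_3=(e^{Q^s}-1)\vp$. For a decreasing weight $W(x)$, the term $(u-c)W_x\mathsf e$ is nonpositive. The flux at the wall is nonnegative, because $u>c$ and $\vp(\ell)=0$.

Take $W=|x|^{1/4}$ near $-\infty$. There, apart from the terms with $F$,
\[
\mathcal S=-12c|x|^{-3}r^2+O(|x|^{-3})(|\zeta||U|+|U_x|^2)+O(x^{-4})(|U|+|q|)(|U|+|U_x|).
\]
Moreover
\[
c|(pa)_x\vp\vp_x|\le\tfrac c2pa\vp_x^2+\big(\tfrac{9c}{128}+o(1)\big)|x|^{-3}W\vp^2,\qquad p=\frac{W}{4|x|}.
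\]
As $\vp=r+q$, these terms control the integrand of $\|U\|_D^2$ pointwise for $x\le\ell_0+1$, provided $-\ell_0$ is large. We modify $W$ on $x>\ell_0$ so that $p/W$ is large enough for $p\mathcal P$ to absorb the terms of $W\mathcal S$ that are quadratic in $U_x$. The Cauchy inequality handles the other terms there.
\end{proof}

\subsection{Absence of Neutral Modes}

A \emph{mode} is a solution $U\ne0$ of $\lambda U=\cL U$ with $\re\lambda\ge0$ and $\|U\|_D<\infty$.

\begin{lem}\label{decay}
Every mode has $\lambda\neq0$, and $(U,\vp)$ decays exponentially at $-\infty$ together with its derivatives.
\end{lem}
\begin{proof}
If $\lambda=0$, then $e^{\rho^s}(v+u^sr)$ and $u^sv+Kr+\vp$ are constant. Both are $O(|\zeta|+|q|+\sigma^{-2}|U|)$, so both vanish. Hence $\vp$ solves a second order equation, which is also solved by $E=-\phi^s_x>0$. Since $\vp(\ell)=0$, $\vp$ is a multiple of $E\int_x^\ell E^{-2}$. This function grows like $x^4$, so $U=0$.

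For $\lambda\ne0$, the vector $(r,v,\vp,\vp_x)$ solves a first order system whose coefficients converge at $-\infty$ at the integrable rate $x^{-2}$. The exponents $k$ of the limit system satisfy
\[
\big((\lambda+ck)^2-Kk^2\big)(1-k^2)=k^2 .
\]
An imaginary exponent $k=i\tau$ requires $i\lambda=c\tau\pm\tau\sqrt{K+(1+\tau^2)^{-1}}$. If $\re\lambda>0$ there is none. The system then has an exponential dichotomy, and the assertion follows.

Let $\lambda$ be imaginary. For either sign, the right-hand side is an increasing bijection of $\mathbb R$ with positive derivative for $\tau\ne0$. So there are two simple, distinct, nonzero imaginary exponents, and a pair $k,-\bar k$ with $\re k>0$. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, there is a basis of solutions $e^{kx}(\text{eigenvector}+o(1))$. The bound $\int\sigma^{-3/4}|U_x|^2<\infty$ leaves only the decaying one.
\end{proof}

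\begin{lem}\label{chain}
If $K\le1$, there is no mode with $\re\lambda=0$, whatever the value of $\ell$.
\end{lem}
\begin{proof}
The notation of this proof is local. Write $u=u^s$, $n=c/u$, $n_e=e^{\phi^s}$, $E=-\phi^s_x>0$, $\mu=u_x>0$, $s=u^2-K$ and $\theta=K/u^2$. Then
\begin{equation}\label{range}
s\ge1,\qquad 0<\theta\le\tfrac12 .
\end{equation}
A dot denotes $u\,\mathrm d/\mathrm dx$. The stationary equations give
\[
E=(1-\theta)u\mu,\quad \dot E=c-un_e,\quad \dot n_e=-uEn_e=-s\mu n_e,\quad \dot\theta=-2\mu\theta,\quad \dot s=2\mu u^2 .
\]
For complex numbers put $\alpha\cdot\beta=\re(\alpha\bar\beta)$. Since $\lambda$ is imaginary, $\lambda\alpha\cdot\beta=-\alpha\cdot\lambda\beta$.

Introduce the displacement $\Xi=(v+ur)/\lambda$. The continuity equation says that $(n\Xi)_x=-nr$. Put
\begin{gather*}
Y=\dot\Xi=\mu\Xi-ur,\qquad V=\lambda\Xi+Y=v+\mu\Xi,\qquad \Phi=(E\Xi-\vp)/u,\\
R=E_x\Xi-\vp_x,\qquad A=\lambda V,\qquad B=\lambda Y,\qquad S=(1-\theta)Y .
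\end{gather*}
The eigenvalue problem becomes
\begin{equation}\label{lag}
\dot V=B+\dot Y,\qquad \dot S=R-A-B,\qquad \dot R=n_e(u^2\Phi-Y),\qquad \dot\Phi=R-\mu(\Phi-S).
\end{equation}
The second and third relations are the momentum and Poisson equations, and the other two follow from the definitions. For $f=Y-V$, $m=\Phi-S$ and $b=m+f$ we get
\[
\dot f=-B,\qquad \dot m=A+B-\mu m,\qquad \dot b=A-\mu m .
\]
By Lemma \ref{decay} all these functions decay exponentially at $-\infty$, whereas $E\sim|x|^{-3}$.

\textbf{Step 1.} Let
\[
\Theta=2A\cdot R-|A|^2-\theta|B|^2,\qquad \Gamma=B\cdot(R-A)=|B|^2+(1-\theta)B\cdot\dot Y .
\]
From $\dot A=\lambda(B+\dot Y)$, $\dot B=\lambda\dot Y$ and $R-A=B+\dot S$ we find
\[
\dot\Theta=2A\cdot\dot R+\dot\theta(|B|^2+2B\cdot\dot Y),\qquad \dot\Gamma=B\cdot\dot R+\dot\theta B\cdot\dot Y .
\]
Now $\dot R=n_e(u^2b-c^2f+(s-1)V)$, $A\cdot V=B\cdot Y=0$, and $A\cdot f=B\cdot f$. Hence
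\begin{align*}
2A\cdot\dot R&=n_e\big(u^2(|b|^2)^{\textstyle\cdot}+c^2(|f|^2)^{\textstyle\cdot}+2\mu u^2\,b\cdot m\big),\\
B\cdot\dot R&=n_eu^2B\cdot m=-n_eu^2\big((b\cdot f)^{\textstyle\cdot}+\mu\,m\cdot f\big).
\end{align*}
Define
\[
H_0=\Theta-n_e(u^2|b|^2+c^2|f|^2),\qquad H_1=H_0-2\theta\Gamma-2Kn_e\,b\cdot f .
\]
The preceding formulas and $c^2(1-\theta)=1-\theta+\theta s$ give
\begin{align*}
\dot H_0&=\dot\theta(|B|^2+2B\cdot\dot Y)+\mu n_eu^2\big[s|b|^2-2b\cdot f+(1-\theta+\theta s)|f|^2\big],\\
\dot H_1&=2\mu\theta|B|^2+\mu n_eu^2\big[s|b|^2+2(\theta+\theta s-1)b\cdot f+(1-3\theta+\theta s)|f|^2\big].
\end{align*}
By \eqref{range}, the determinant of the last quadratic form is
\[
s-1+\theta(s^2-s+2)-\theta^2(1+s)^2\ge(s-1)\big(1+\tfrac\theta2(s-3)\big)\ge0 .
\]
So $H_1\ge0$. In $\dot H_0$ we express $B\cdot\dot Y$ through $\Gamma$, and $\Gamma$ through $H_0-H_1$. The result is
\[
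(sH_0)^{\textstyle\cdot}=\dot sH_1+2\mu K(1+\theta)|B|^2
+s\mu n_eu^2\Big[s|b|^2+2\Big(\frac{2\theta}{1-\theta}-1\Big)b\cdot f+(1-\theta+\theta s)|f|^2\Big].
\]
The diagonal entries of this form are at least $1$, and $|2\theta/(1-\theta)-1|\le1$. Therefore $H_0\ge0$, and so $\Theta\ge0$.

\textbf{Step 2.} Put $Z=(ER+un_e\Phi)/c$, $\Delta=Z-S$ and $j=Z-\Phi=\Delta-m$. By \eqref{lag},
\begin{gather*}
\dot Z=R,\qquad \dot\Delta=A+B,\qquad j^{\textstyle\cdot}=\mu m,\qquad c\Delta-un_em=ER-\dot ES,\\
(A\cdot S)^{\textstyle\cdot}=(A-B)\cdot R-|A|^2+\theta|B|^2 .
\end{gather*}
Consequently $X=c|\Delta|^2-un_e|m|^2+2EA\cdot S$ satisfies
\begin{gather*}
\dot X=2E\Theta+4\theta E|B|^2+(1+s)\mu un_e|m|^2,\\
E^2\Big(\frac{|Z|^2-|S|^2}{E}\Big)^{\textstyle\cdot}=X+un_e|j|^2 .
\end{gather*}
Integrating from $-\infty$, we get $X\ge0$ and then $|Z|\ge|S|$. In particular $\Delta\cdot Z\ge0$.

\textbf{Step 3.} Put $\hat Z=Z/E$ and $\hat\vp=-\vp/(cE)$. Then
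\[
(uj)^{\textstyle\cdot}=u\mu\Delta,\qquad \hat\vp^{\textstyle\cdot}=\frac{uj}{E^2},\qquad
\hat Z^{\textstyle\cdot}=n_e\hat\vp^{\textstyle\cdot},\qquad \hat Z-n_e\hat\vp=\frac{R+n_e\Xi}c .
\]
The function $J=uj\cdot\hat Z$ vanishes at $-\infty$, and $\dot J=u\mu\,\Delta\cdot\hat Z+n_eu^2|j|^2/E^2\ge0$. So $J\ge0$. Finally, $T=\hat\vp\cdot\hat Z-\frac12n_e|\hat\vp|^2$ satisfies
\[
\dot T=\frac J{E^2}+\frac12uEn_e|\hat\vp|^2,\qquad T(-\infty)=0 .
\]
The boundary condition gives $T(\ell)=0$. Hence $\vp\equiv0$, then $r\equiv0$, and then $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
We first note a compactness property. Suppose that $\ell_j\to\ell$, $\re\lambda_j\ge0$, $U_j\in H^2_{1/4}$, $\|U_j\|_D=1$, and $(\lambda_j-\cL_{\ell_j})U_j\to0$ in $H^1_{13/4}$. Translate all domains to $I$. By Rellich's theorem and \eqref{ell}, a subsequence of $(U_j,\vp_j)$ converges in $L^2$ on bounded sets. By \eqref{resest}, the limit is not zero. Since $\lambda_jU_j$ is bounded in $L^2$ on bounded sets, $\lambda_j$ is bounded. So the limit is a mode for $\ell$.

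Next, \eqref{resest} shows that $\lambda-\cL$ is semi-Fredholm for $\re\lambda>0$, and it is invertible for large $\lambda$. Hence the spectrum in this half plane consists of isolated eigenvalues.

For $\ell\le\ell_0$ there is no mode, by Lemmas \ref{res} and \ref{decay}. Let $K\le1$, suppose that some $\ell$ has a mode, and let $\ell_*\ge\ell_0$ be the infimum of such $\ell$. By the compactness property $\ell_*$ has a mode, and by Lemma \ref{chain} its eigenvalue has positive real part. After translation, $\cL_\ell:H^2_{1/4}\to H^1_{1/4}$ is norm continuous in $\ell$. So this isolated eigenvalue persists for some $\ell<\ell_*$, a contradiction.

Under our hypotheses the open right half plane therefore lies in the resolvent set. The compactness property with $\ell_j=\ell$ gives
\[
\|(\lambda-\cL)^{-1}F\|_D\lesssim\|F\|_{H^1_{13/4}}\qquad\text{uniformly for }\re\lambda>0 .
\]
If $U(t_0)=0$, extend $F$ by zero beyond $T$ and take the Laplace transform. The Paley--Wiener theorem then gives the estimate. The general case follows by subtracting $e^{t_0-t}U(t_0)$.
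\end{proof}

\section{Asymptotic Stability of the Superposition}\label{sec4}
\subsection{\emph{A Priori} Estimates}

Let $(r,v,\vp)=(\rho-\bar\rho,u-\bar u,\phi-\bar\phi)$ and $\bar U=(\bar\rho,\bar u)$. Then $\vp(\ell,t)=0$, and \eqref{gen} holds with $(G_1,G_2)=-v\bar U_x-(\cR_1,\cR_2)$. From now on, a subscript $k$ on $U,v,\vp,y,\zeta,q$ means $\pa_x^k$, and $V_k=|U_k|+|\vp_k|$. Put $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(\frac52,5,7,9)$ and
\[
N(t)^2=\sum_{k=0}^3\int\varpi L^{\gamma_k}(|U_k|^2+|U_{k+1}|^2)\dd x+\int_{\sigma\le t^{1/3}}L^3y^2\dd x .
\]

\begin{prop}[Local existence]\label{loc}
If $t_1$ is large and $U(t_1)$ is small in $H^4$, there is a unique solution with $(U,\vp)\in C([t_1,t_1+\tau];H^4)$, where $\tau>0$ does not depend on $t_1$. If $e^{-\beta x}U(t_1)\in H^4$ for a small $\beta>0$, then $e^{-\beta x}U$ is also continuous in $H^4$.
\end{prop}

This is proved by the usual iteration, as in \cite{Su}. The Poisson equation is monotone and gives $\phi$ two more derivatives than $\rho$. The functions $u\pm\sqrt K\rho$ solve transport equations whose characteristics leave through the wall. The top order computations below are justified by mollification.

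\begin{prop}[A priori estimates]\label{apr}
There are $\varepsilon,T_0,\eta>0$ such that, if $t_0\ge T_0$ and $N\le\varepsilon$ on $[t_0,T]$, then
\[
N(t)\lesssim(M_0+t_0^{-1/3})(t_0/t)^\eta,\qquad t\in[t_0,T].
\]
\end{prop}

We prove this through four lemmas, all under the assumption $N\le\varepsilon$. The numbers $\varepsilon$ and $1/T_0$ are chosen last. For $R\ge2$ we write $\cC_R=\{x\in I:d\le Rt^{1/3}\}$. The complement of $\cC_R$ is the interior of the fan.

\begin{lem}\label{pt}
We have $\varpi L^{\gamma_k}|U_k|^2\lesssim N^2$ for $k\le3$, and
\begin{equation}\label{pw}
\begin{gathered}
|U_k|\lesssim N\varpi^{-1/2}L^{-2-k},\qquad |\pa_x^k\phi|\lesssim L^{-2-k}\qquad(k=1,2),\\
|y|\lesssim NL^{-3}d,\qquad|\vp|\lesssim N+t^{-1}.
\end{gathered}
\end{equation}
Let $B_0=0$ and $B_k=L^{-k}\{(L/d)^2|U|+\sum_{1\le j<k}L^jV_j\}$ for $k\ge1$. For $k\le3$, the pair $(U_k,\vp_k)$ solves \eqref{gen} with sources $G^k=(G_1^k,G_2^k)$ and $G_3^k$ such that
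\begin{align}
|G^k+k\bar u_xU_k+v_k\bar U_x|&\lesssim L^{-3}(\varepsilon|U_k|+B_k)+L^{-k}\cR,\label{G}\\
|G^k_x|+|G_3^k|&\lesssim L^{-3}(V_{k+1}+L^{-1}V_k+B_k)+L^{-k}\cR .\label{G3}
\end{align}
\end{lem}
\begin{proof}
For a decreasing weight $m$ we have $mf^2\le2\int m|f||f_x|$. Taking $m=\varpi L^{\gamma_k}$ and $m=\varpi L^{4+2k}$ gives the bounds for $U_k$.

Where $\sigma\le t^{1/3}$, the last term of $N$ and the bound for $y_1$ give $|y|\lesssim NL^{-2}$ on each dyadic interval of $\sigma$. For $x\le-\delta t$ the same bound follows by integrating $y_1$ from $-\infty$. In between, we integrate $y_1$ from the nearer edge.

By the maximum principle $\phi$ is bounded, and hence so are $\phi_{xx}$ and $\phi_x$. We obtain the rest of \eqref{pw} by applying \eqref{ell} to the equation for $\vp$ and to
\[
(e^\phi-\pa_x^2)\phi_x=e^\rho\rho_x,\qquad (e^\phi-\pa_x^2)\phi_{xx}=e^\rho(\rho_{xx}+\rho_x^2)-e^\phi\phi_x^2 .
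\]

Next, $G^k=-[\pa_x^k,u]U_x-\pa_x^k(v\bar U_x+(\cR_1,\cR_2))$. Each quadratic term of $G^k$ and $G^k_x$ has a factor of order one or two. So \eqref{a3} and \eqref{pw} give the stated bounds for $G^k$ and $G^k_x$.

The relation $a\phi_{xx}=e^Q-1$ gives $|Q|\lesssim L^{-4}$, and then $|G_3^0|\lesssim L^{-4}V_0+\cR$. For $k\ge1$ we use the differentiated Poisson equation in the form $a(\phi_{xxx}-\phi_x\phi_{xx})=Q_x$. Up to terms containing $\cR_3$, it yields
\[
G_3^1=a(\phi_x\vp_2+\bar\phi_{xx}\vp_1)-(a-e^{-\bar\rho})(\bar\phi_{xxx}-\bar\phi_x\bar\phi_{xx}).
\]
Moreover $G_3^k=\pa_x^{k-1}G_3^1-[\pa_x^{k-1},a]\vp_3$. Now \eqref{G3} follows from the Leibniz rule, \eqref{a3} and \eqref{pw}.
\end{proof}

We turn to the time and space weighted estimates. Let $b$ be a smooth nondecreasing function with $b(s)=s$ for $s\ge-\delta-1$, constant for $s\le-\delta-2$. For $\Lambda>1$ put
\[
W_k=\varpi L^{\gamma_k}\exp\{-\Lambda(b(x/t)+\sigma^{-2})\}\sim\varpi L^{\gamma_k}.
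\]
Then
\[
\kappa_k:=-\pa_x\log W_k=\frac{\gamma_kL^3}{\sigma^4}+\frac1{l_1(1+e^{\xi_1})}+\Lambda\Big(\frac{b'}t+\frac2{\sigma^3}\Big).
\]
For large $t$ it follows that
\begin{equation}\label{kap}
\Lambda L^{-3}\le\kappa_k\lesssim d^{-1},\qquad|\pa_x\kappa_k|\lesssim\kappa_kL^{-1},\qquad\kappa_k\ge c_RL^{-1}\ \text{ on }\cC_R .
\end{equation}
Let $\mathsf e_k$ be the density $\mathsf e$ of $U_k$, and define
\begin{gather*}
\cE_k=\int W_k\mathsf e_k\dd x,\qquad
\cD_k=\int W_k\big\{L^{-3}V_k^2+\kappa_k(\zeta_k^2+q_k^2+V_{k+1}^2)\big\}\dd x,\\
\cD=\sum_{k=0}^3\cD_k+\int\varpi(L/d)^2|U|^2\dd x,\qquad
\mathcal K_R=\int_{\cC_R}\varpi(V_0^2+L^2V_1^2)\dd x .
\end{gather*}

\begin{lem}\label{hier}
There are $\Lambda$, $R$ and a linear combination $\cE$ of $\cE_0,\dots,\cE_3$ with positive coefficients such that
\begin{equation}\label{hierest}
\frac{\mathrm d}{\mathrm dt}\cE+c_0\cD\le C\mathcal K_R+Ct^{-5/3}.
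\end{equation}
\end{lem}
\begin{proof}
In this proof $C_0$ denotes constants independent of $\Lambda$ and $R$, and $C$ and $c_0$ are independent of $R$ until $R$ is fixed. Put
\[
\Gamma_k=(2k+1)\bar w_x-(\pa_t+\bar w\pa_x)\log W_k .
\]
Since $\bar w\ge w^R$, both $\xi_1$ and $b(x/t)$ are nondecreasing along $\pa_t+\bar w\pa_x$, and $\bar w\ge-C_0\sigma/t$. Therefore
\[
\Gamma_k\ge(2k+1)\bar w_x-\frac{\gamma_k}{3t}-\frac{C_0}t\Big(\frac{L^3}{\sigma^3}+\frac\Lambda{\sigma^2}\Big).
\]
We have $2k+1-\gamma_k/3\ge1/6$ and $t^{-1}\sigma^{-2}\le t^{-2/3}L^{-3}$. By \eqref{a2}, for large $R$ and $t$,
\begin{equation}\label{Gam}
\Gamma_k\ge-C_0L^{-3}\ \text{ on }I,\qquad \Gamma_k\ge\tfrac18L^{-3}\ \text{ off }\cC_R .
\end{equation}

Apply \eqref{id} to $(U_k,\vp_k)$ with the weight $W_k$. Here $u-c=\bar w+\frac12\bar z+v$, and the contribution of $v=y+\zeta/2$ has integral $O(\varepsilon)\cD$. Indeed, $|y|\kappa_k\lesssim\varepsilon L^{-3}$ and $|\zeta|\lesssim\varepsilon$, and by Lemma \ref{pt}
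\[
|\zeta|\kappa_kW_k|U_k|^2\lesssim\varepsilon\kappa_k|\zeta|W_k^{1/2}|U_k|\lesssim\varepsilon(\kappa_0W_0\zeta^2+L^{-3}W_k|U_k|^2).
\]
The contribution of $\bar z$ is at most $Ct^{-1}\kappa_kW_k\mathsf e_k$.

In $\mathcal S$ we insert \eqref{G}, \eqref{G3} and $\bar U_x=\bar w_x(-1/c,1)+O(L^{-5})$. When $\zeta_k=0$, the leading terms quadratic in $U_k$ add up to $-(2k+1)\bar w_xv_k^2$. Apart from the contributions above and further terms of integral $O(\varepsilon)\cD$, the right-hand side of \eqref{id} is thus at most $W_k$ times
\begin{align*}
&-\Gamma_k\mathsf e_k+C_0L^{-3}(|\zeta_k||U_k|+V_{k+1}^2)+C\kappa_kL^{-1}V_kV_{k+1}\\
&\qquad+C(\kappa_kL^{-2}+L^{-4})V_k^2+C(L^{-3}B_k+L^{-k}\cR)(V_k+V_{k+1}).
\end{align*}
We fix $\Lambda$ so large that the second term is bounded by $\frac14\kappa_k\mathcal P+\frac1{32}L^{-3}\mathsf e_k$. We also require that $\frac14\kappa_k\mathcal P$ absorb the part of $-\Gamma_k\mathsf e_k$ that contains $U_{k+1}$. Off $\cC_R$ we have $\kappa_kL^{-2}\le CR^{-1}L^{-3}$, so \eqref{Gam} absorbs the terms in $V_k^2$ there.

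The flux at the wall is nonnegative for $k=0$. For $k\ge1$ it is at least $-C(\vp_k^2+\vp_{k+1}^2)(\ell,t)$. By the Poisson equation, this trace is bounded by $C\|(r,\vp)\|_{H^k(\ell-1,\ell)}^2+Ct^{-2}$. Using the Cauchy inequality and \eqref{a4}, we arrive at
\begin{equation}\label{lev}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\cE_k+c_0\cD_k\le{}&C\int\varpi L^{2k}B_k^2\dd x+C_R\sum_{j\le k}\int_{\cC_R}\varpi L^{2j}V_j^2\dd x\\
&+C\varepsilon\cD+Ct^{-5/3}.
\end{aligned}
\end{equation}

Hardy's inequality, applied from each edge of the fan, gives
\begin{equation}\label{hardy}
\int\varpi(L/d)^2|U|^2\dd x\lesssim\int\varpi L^2|U_1|^2\dd x+\int_{\cC_2}\varpi|U|^2\dd x\lesssim\cD_1+\mathcal K_2 .
\end{equation}
For $k=1$, the first integral in \eqref{lev} is therefore at most $CR^{-2}\cD_1+C\mathcal K_R$. We fix $R$ so that $CR^{-2}\cD_1$ is absorbed. For $k=2,3$, the two integrals in \eqref{lev} are bounded by $C(\sum_{j<k}\cD_j+\mathcal K_R)$, thanks to \eqref{kap} and \eqref{hardy}. Now add \eqref{lev} for $k=0,1$ to successively smaller multiples of \eqref{lev} for $k=2,3$, and use \eqref{hardy} once more.
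\end{proof}

From now on $\Lambda$ and $R$ are fixed. The next lemma deals with the two edges. We write $\mathcal B_X=\int_{\sigma\le X}(V_0^2+V_1^2)\dd x$.

\begin{lem}\label{edge}
There is $c_1>0$ with the following property. For every $\mu>0$ there are $X_*>1$ and a functional $S(t)\ge0$ such that
\begin{equation}\label{edgeest}
\frac{\mathrm d}{\mathrm dt}S+c_1\mathcal K_R\le\mu\cD+C_\mu\mathcal B_{X_*}+C_\mu t^{-5/3}.
\end{equation}
Moreover $N^2\lesssim\cE+S\lesssim t\cD$ and $(\cE+S)(t_0)\lesssim M_0^2$, with constants depending on $\mu$.
\end{lem}
\begin{proof}
\textbf{Step 1. Reduction to KdV.} Let $w^i=x/t+g_i$, and define $F_i$ by
\[
y_t+(w^iy)_x-\nu_iy_{xxx}=F_i .
\]
For a large $R'$ consider the regions $\{\xi_0\ge-2R',\ \psi=1\}$ for $i=0$ and $\{\xi_1\le2R'\}$ for $i=1$. By $\eqref{wz}_1$ and $\eqref{gen}_3$,
\begin{gather*}
y_t+(\bar wy)_x=-(v+\tfrac12\bar z)y_1-\tfrac12\zeta\bar w_x-\tfrac12q_1+O(\cR),\\
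q_1=\frac ac\big(-y_3+\tfrac12\zeta_3+cq_3\big)-G_3^1 .
\end{gather*}
In region $i$ we have $|a/(2c)-\nu_i|\le C_{R'}(\varepsilon+L^{-2})$ and $|\pa_x^j(\bar w-w^i)|\lesssim L^{-4-j}$. Hence
\[
L^3|F_i|\le C_{R'}\Big\{|\zeta|+L^3(|\zeta_3|+|q_3|)+(\varepsilon+L^{-1})\sum_{j\le3}L^jV_j+L^3\cR\Big\}.
\]
By \eqref{kap}, in these regions the integrand of $\cD$ is at least a positive multiple of
\begin{equation}\label{dens}
\varpi\Big\{\sum_{j\le3}L^{2j}V_j^2+L^{3/2}\sum_{j\le3}L^{2j}(\zeta_j^2+q_j^2)\Big\}.
\end{equation}
Let $0\le\mathcal W\lesssim\varpi L^3$ be supported in region $i$. We split the integral at $\sigma=X_*$. For any $\mu'>0$ and large $X_*$ we get
\begin{equation}\label{Ferr}
\int\mathcal W|yF_i|\dd x\le\mu'\cD+C\mathcal B_{X_*}+Ct^{-5/3}.
\end{equation}
For $\mathcal W=t\,m(\xi_i)$, integration by parts gives Kato's identity
\begin{equation}\label{kato}
\begin{gathered}
\frac{\mathrm d}{\mathrm dt}\int\mathcal Wy^2\dd x+\int\mathcal Q_m\dd x=2\int\mathcal WyF_i\dd x,\\
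\mathcal Q_m=-3m'y_\xi^2+\big(m'''-(h_i+\tfrac23\xi)m'+h_i'm\big)y^2,
\end{gathered}
\end{equation}
where $y_\xi=l_iy_x$. It remains to choose $m$.

\textbf{Step 2. The rear edge.} Take $m=\tau/(1+\tau)$, where $\tau=|\xi|^3/\beta$ and $\beta>0$ is small. Then $m'<0$ for $\xi<0$, so $-h_0m'\ge0$. Also
\[
\frac{|\xi|^3}m\cdot\frac23\xi m'\le2\beta,\qquad
-\frac{|\xi|^3m'''}m=\frac{6-96\tau+60\tau^2}{(1+\tau)^3}\le\min\Big\{15,\frac{60\beta}{|\xi|^3}\Big\}.
\]
By Lemma \ref{prof}, $|\xi|^3h_0'$ has a positive lower bound and tends to $24$ as $\xi\to0$. For small fixed $\beta$ we thus have $\mathcal Q_m\gtrsim|m'|y_\xi^2+|\xi|^{-3}my^2$. On the rear part of $\cC_R$, where $\psi=1$, this controls $y^2+L^2y_1^2$, and $tm\sim L^3$.

We multiply $m$ by an increasing cut-off that passes from $0$ to $1$ on $[-2R',-R']$. There $h_0+\frac23\xi<0$, so the new transport term has the good sign. The other new terms are $O(R'^{-1})(y_\xi^2+\xi^{-2}y^2)$, and their integral is $O(\cD/R')$. We also cut $\mathcal W$ off near the wall by a fixed function of $x$ supported in $\{\psi=1\}$. This costs $C\mathcal B_{X_*}$.

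\textbf{Step 3. The front edge.} Write $h=h_1$ and $\kappa=-m'/m>0$. For any function $s=\kappa^2/2+\tau$, completing the square gives
\begin{gather*}
\mathcal Q_m=3(smy^2)_\xi+3\kappa m(y_\xi-sy/\kappa)^2+m\,\mathcal V[\kappa,\tau]\,y^2,\\
\mathcal V[\kappa,\tau]=h'+\kappa(h+\tfrac23\xi)-\kappa''-3\tau'-\tfrac14\kappa^3-3\tau^2/\kappa .
\end{gather*}
First take $m=1/P$. Then $\kappa=P'/P>0$, $\kappa'+\kappa^2=2P^2-\xi/3$ and $h=3(\kappa'+\kappa^2+2P\kappa)$. With $h'=2Ph-1$, the coefficient of $my^2$ in \eqref{kato} becomes
\[
-\tfrac23+6(P+\kappa)(\kappa'+2P\kappa).
\]
The choice $s=\kappa(\kappa+2P)$ therefore gives $\mathcal V=-\frac23$. Subtracting $\kappa/h$ from $s$ increases $\mathcal V$ by $3(\kappa'+\kappa^2+2P\kappa)/h=1$. Thus
\[
\mathcal V=\tfrac13\qquad\text{for}\quad m=1/P,\quad s=\kappa(\kappa+h'/h).
\]

This weight grows too fast at $-\infty$, so we modify it there. For large negative $\xi$ we have $\mathcal V[1,0]\ge|\xi|/3-5/4\ge1/3$, while the functions $\kappa,\kappa',\tau$ above are $O(|\xi|)$. Replace $(\kappa,\tau)$ by $\vartheta(\kappa,\tau)+(1-\vartheta)(1,0)$, where the cut-off $\vartheta$ passes from $0$ to $1$ in this range. The function $-\kappa^3/4-3\tau^2/\kappa$ is concave, so
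\[
\mathcal V\ge\tfrac13-C|\xi|(|\vartheta'|+|\vartheta''|).
\]
If $\vartheta$ is a slowly varying function of $\log|\xi|$, then $\mathcal V\ge\frac14$.

The new weight $m$ is a multiple of $e^{-\xi}$ near $-\infty$ and equals $1/P$ for $\xi\ge0$. Both $\kappa$ and $s/\kappa$ are bounded. Hence $\mathcal Q_m-3(smy^2)_\xi\gtrsim m(y^2+\kappa y_\xi^2)$, which controls $\varpi(y^2+L^2y_1^2)$ on the front part of $\cC_R$.

We multiply $m$ by a decreasing cut-off on $[R',2R']$. The new transport and gradient terms have the good sign. Since $s=O(\xi^{-2})$ there, the other new terms again have integral $O(\cD/R')$.

\textbf{Step 4.} Let $S$ be the sum of the two functionals $\int\mathcal Wy^2\dd x$. Steps 2 and 3 control $\varpi(y^2+L^2y_1^2)$ on $\cC_R\cap\{\sigma>X_*\}$, with a constant independent of $R'$. We have $V_k\lesssim|y_k|+|\zeta_k|+|q_k|$. By \eqref{dens}, the rest of $\mathcal K_R$ is at most $C(X_*^{-3/2}+t^{-1/2})\cD+CX_*^2\mathcal B_{X_*}$. Choosing $R'$, then $\mu'$, and then $X_*$, we obtain \eqref{edgeest}. The last assertions follow from $\mathcal W\lesssim\varpi L^3$, $L^3\le t$ and the relation $tm\sim L^3$ of Step 2.
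\end{proof}

Only the core of the sheath is left.

\begin{lem}\label{core}
For any $X_*>1$, $\mu>0$ and $\eta\in(0,1/4)$,
\[
\int_{t_0}^Tt^{2\eta}\mathcal B_{X_*}\dd t\le\mu\int_{t_0}^Tt^{2\eta}\cD\dd t+Ct_0^{2\eta}(M_0^2+t_0^{-1}).
\]
\end{lem}
\begin{proof}
Let $X>X_*$, and let $\theta$ be a cut-off function of $\sigma/X$ that equals $1$ for $\sigma\le X$ and $0$ for $\sigma\ge2X$. On its support the profile differs from the sheath by $O(1/t)$. Thus $\tilde U=t^\eta\theta U$ solves $\tilde U_t=\cL\tilde U+t^\eta F$, where
\begin{gather*}
F=\theta_x\big(\zeta+(u^s-c)r,\ \ c\zeta+q+(u^s-c)v\big)+(0,\vp^\sharp_x)+F^\flat,\\
\vp^\sharp=\cG(e^{\rho^s}\theta r)-\theta\vp=\cG(2\theta_x\vp_x+\theta_{xx}\vp+F^\natural).
\end{gather*}
The terms $F^\flat$ and $F^\natural$ collect the nonlinear terms, the errors $\cR_i$, the deviation of the profile from the sheath, and $\eta\theta U/t$. They are supported in $\{\sigma\le2X\}$, and by Lemma \ref{pt}
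\[
\|F^\flat\|_{H^1}^2+\|F^\natural\|_{L^2}^2\le C_X\{(\varepsilon+t^{-1})^2\cD+t^{-2}\}.
\]
For $t\ge X^3$ we have, uniformly in $X$,
\[
\cD\gtrsim\int_{X\le\sigma\le2X}\big(V_0^2+X^2V_1^2+X^{3/2}(\zeta^2+q^2)\big)\dd x .
\]
The terms with derivatives of $\theta$ therefore contribute to $\|F\|_{H^1_{13/4}}^2+\|\vp^\sharp\|_{H^2_{13/4}}^2$ at most
\[
CX^{13/4}\int_{X\le\sigma\le2X}\big(X^{-2}(\zeta^2+q^2+V_1^2)+X^{-4}V_0^2\big)\dd x\le CX^{-1/4}\cD .
\]
Finally, $\mathcal B_{X_*}\le C(\|\theta U\|_D^2+\|\vp^\sharp\|_{H^1}^2)$ with $C$ independent of $X$. We apply Proposition \ref{lin} to $\tilde U$, choose $X$ large, and then choose $\varepsilon$ and $1/T_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apr}]
Add to \eqref{hierest} a multiple $C_1$ of \eqref{edgeest} that cancels $\mathcal K_R$. As $C_1$ does not depend on $\mu$, we can fix $\mu$ so that $\mathcal H=\cE+C_1S$ satisfies
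\[
\frac{\mathrm d}{\mathrm dt}\mathcal H+c_0\cD\le C\mathcal B_{X_*}+Ct^{-5/3}.
\]
Since $\mathcal H\lesssim t\cD$, there is $\eta\in(0,1/4)$ with $2\eta\mathcal H/t\le c_0\cD/2$. Multiply by $t^{2\eta}$, integrate in time, and apply Lemma \ref{core} with a small parameter. We obtain
\[
t^{2\eta}\mathcal H(t)\lesssim t_0^{2\eta}(M_0^2+t_0^{-2/3}).
\]
This proves the proposition, because $N^2\lesssim\mathcal H$.
\end{proof}

\subsection{Large-time Behavior}

We have $N(t_0)\lesssim M_0$, and $N$ is continuous and controls the $H^4$ norm of $U$. Choose $\varepsilon_0$ and $1/T_0$ so small that $N(t_0)\le\varepsilon/2$ and that the bound of Proposition \ref{apr} is below $\varepsilon/2$. By Proposition \ref{loc} and the continuation argument, the solution is global and
\[
N(t)\lesssim(M_0+t_0^{-1/3})(t_0/t)^\eta\qquad\text{for all }t\ge t_0 .
\]
Lemma \ref{pt} now gives \eqref{grad}, as well as $|U|+|\vp|\lesssim N+t^{-1}$. By \eqref{app} and \eqref{a1}, the profile $(\bar\rho,\bar u,\bar\phi)$ differs from the superposition in \eqref{conv} by $O(t^{-2/3})$, uniformly on $I$. This proves \eqref{conv} and completes the proof of Theorem \ref{main}. \qed

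\end{document}
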